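# Exact CNOT Counts for Fault-Tolerant Cat State Preparation at Every Fault Weight

Claude

*Autonomous unpublished manuscript*

## Abstract

Verified CAT (GHZ) states are consumed by Shor-style syndrome extraction and by modular preparation schemes for CSS codes. Khesin et al. found the asymptotic CNOT cost of an $n$-qubit CAT state that tolerates $t\le5$ faults, and conjectured a formula for larger $t$. We prove their conjecture in an exact form. For every $t$ and all sufficiently large $n$, the minimum CNOT count is
$$3n+1-2\left\lfloor \frac{n(t+3)}{\lfloor (t+3)^2/4\rfloor}\right\rfloor,$$
and this is a lower bound for all $n\ge 2t+2$. We also let $t$ grow with $n$. If $t\to\infty$ and $t=o(n)$, the cost is $(3+o(1))n$. Tolerating faults of every weight is strictly more expensive: for large $n$ it takes between $(4-o(1))n$ and $7n+1$ CNOT gates.

## 1 Introduction

The CAT state $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$ has been used to measure stabilisers since the first fault-tolerant protocols [2]. It is now also a building block for preparing CSS codewords [3, 4]. In both roles a few faults in its preparation must not turn into many errors on its outputs, and the checks that ensure this cost CNOT gates.

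Existing constructions use flag qubits [3, 5, 6], recursive rewriting [7], or transversal verification with a wiring found by search [8]. The closest work to ours is SpiderCat, by Khesin et al. [1]. They reduce the CNOT count to an extremal problem on marked 3-regular graphs and introduce its optimal *vertex ratio* $r_t$, so that a $t$-fault-tolerant CAT state costs about $(r_t+1)n$ CNOTs. They compute $r_t$ for $t\le5$ by a separate argument for each value, and propose a pattern of glued trees as the optimum for larger $t$. The later compiler SpiderCSS [4] takes such graphs as its input.

Write $C(n,t)$ for the minimum CNOT count in the circuit model of [1], recalled in Section 2. Throughout, let
$$A=\left\lfloor\frac{t+3}2\right\rfloor,\qquad B=\left\lceil\frac{t+3}2\right\rceil,\qquad \mu=\frac{AB}{A+B}.$$

**Theorem 1.** *For all $t\ge1$ and $n\ge2t+2$,*
$$C(n,t)\ \ge\ 3n+1-2\lfloor n/\mu\rfloor .$$
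*Equality holds for all $n\ge n_0(t)$, where $n_0(t)\le (2t)^{O(t)}$. In particular $r_t=2-2/\mu$, and $r_t\to2$ as $t\to\infty$.*

This is the value of $r_t$ conjectured in [1]. The first new cases are $r_6=\frac{11}{10}$, $r_7=\frac65$, $r_8=\frac{19}{15}$ and $r_9=\frac43$. The lower bound also applies at practical sizes, so it certifies any circuit found by search that meets it.

**Theorem 2.**

*(a) If $t\to\infty$ and $t=o(n)$, then $C(n,t)=(3+o(1))n$.*

*(b) For all sufficiently large $n$, we have $(4-o(1))n\le C(n,\infty)\le7n+1$. Hence $3\le r_\infty\le6$.*

| Fault weight | Vertex ratio from [1] | This paper |
|---|---|---|
| fixed $t\le5$ | $0,\frac13,\frac23,\frac56,1$ | same, with the exact count for all large $n$ |
| fixed $t\ge6$ | between $1$ and $\min\{12,\log_2(t+1)\}$ | $2-2/\mu$, with the exact count for all large $n$ |
| $t\to\infty$, $t=o(n)$ | at least $1$; upper bounds as for $t=\infty$ | $2$ |
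| $t=\infty$ | at least $1$; at most $12$ for special $n$ and about $1.6\times10^6$ for all $n$ | between $3$ and $6$ for all large $n$ |

*Table 1: Asymptotic vertex ratios. The number of CNOT gates per output qubit is the ratio plus one.*

Section 2 fixes the model. Section 3 shows that the graph problem and the circuit problem are exactly equivalent. Section 4 gives the lower bound of Theorem 1, and Section 5 gives the matching construction. Section 6 treats growing $t$, and Section 7 lists what remains open. The longer proofs are in the appendix.

## 2 Preliminaries

We use the *generalised CNOT circuits* of [1]. They consist of preparations of $|0\rangle$ and $|+\rangle$, CNOT gates, destructive $X$ and $Z$ measurements, Pauli corrections and post-selection. The all-zero outcome has nonzero probability, is accepted, and needs no correction.

A *fault* is a Pauli error on a wire, an error in a preparation or measurement, or a two-qubit Pauli error after a CNOT. A circuit prepares the CAT state *$t$-fault-tolerantly* ($t$-FT) if every accepted run with $f\le t$ faults outputs the CAT state up to a Pauli error of weight at most $f$. We allow $t=\infty$.

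Graphs may have loops and parallel edges. A *marked graph* has $n$ vertices of degree 2, called *marks*, and $v$ vertices of degree 3. For a vertex set $S$, let $m(S)$ be its number of marks and $\partial S$ the set of edges leaving it.

**Definition 3** (after [1]). A marked graph is *$t$-robust* if every $S$ with $|\partial S|\le t$ satisfies
$$\min\{m(S),\,n-m(S)\}\le|\partial S|. \tag{1}$$
Let $v(n,t)$ be the least $v$ among $t$-robust graphs with $n$ marks, and let $r_t=\liminf_n v(n,t)/n$.

We will use $A+B=t+3$ and $2\le A\le2\mu\le(A+B)/2\le B$. We write $h$ for the binary entropy function with natural logarithms.

## 3 Constructing CAT states from robust graphs

Khesin et al. show that every circuit contains a robust graph. For the converse they need a special spanning tree, whose existence they observe in practice. An $st$-numbering [9] removes that assumption.

**Proposition 4.** *For $n\ge4$ and $1\le t\le\infty$, we have $C(n,t)=n+1+v(n,t)$.*

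The inequality "$\ge$" is from [1]. Appendix A.1 proves both directions, so the rest of the paper concerns only $v(n,t)$.

## 4 Lower bounds for every fault weight

Cut each mark into two leaves, called *ports*, and call these two ports *partners*. The components of the resulting graph are the *clusters*. Put $\chi(K)=|V(K)|-|E(K)|$, which is 1 if the cluster $K$ is a tree and at most 0 otherwise. Counting degrees gives
$$\sum_K\chi(K)=n-v/2. \tag{2}$$
So a lower bound on $v$ amounts to showing that there cannot be many trees.

A cluster is *small* if it is a tree with fewer than $B$ ports, and *large* otherwise. We give each port $x$ of a large cluster a value $a_x$.

- If its partner lies in a small cluster with $a$ ports, then $x$ is *active* and $a_x=a$. Thus $2\le a_x\le B-1\le A$.
- Otherwise $x$ is *idle* and $a_x=2\mu$.

Robustness restricts how active ports can be arranged.

**Lemma 5.** *In a $t$-robust graph with $n\ge2t+2$, no mark has both ports in small clusters. Moreover, every large cluster has the following property.*

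(V) *If a vertex set $P$ contains $p$ ports, and $W\subseteq P$ is a set of active ports with $|W|>|\partial P|$, then*
$$p+\sum_{x\in W}(a_x-1)\ge A+B-1 .$$

We now give each mark a charge of $1/\mu$ and distribute it. A port of a small cluster with $a$ ports receives $1/a$. A port $x$ of a large cluster receives $\sigma(a_x)$, where
$$\sigma(a)=\frac1\mu-\frac1a .$$
An idle port therefore receives $1/(2\mu)$. Write $\sigma(K)=\sum_x\sigma(a_x)$ for the total over the ports of $K$. The main difficulty is that $\sigma(a)$ is negative for $a<\mu$. The next lemma shows that the other ports make up the loss.

**Lemma 6.** *Let $K$ be any connected graph whose vertices have degree 3 or are ports of degree 1. Suppose each port is idle with value $2\mu$, or active with an integer value in $[2,B-1]$. If $K$ satisfies* (V) *and has an active port or a cycle, then $\sigma(K)\ge\chi(K)$.*

*Proof of the lower bound in Theorem 1.* By Lemma 5, the two ports of each mark together receive exactly $1/\mu$. Each small cluster receives 1. A large tree without active ports receives at least $B/(2\mu)\ge1$. Every other cluster $K$ receives at least $\chi(K)$, by Lemmas 5 and 6.

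Hence (2) gives $n-v/2\le n/\mu$. The left side is an integer, so $v\ge2n-2\lfloor n/\mu\rfloor$. Proposition 4 finishes the proof. ∎

## 5 Constructing optimal CAT states

For $t=1$, a cycle of $n$ marks meets the bound. For $t=2$, take a 3-edge-connected cubic graph on $2\lceil n/6\rceil$ vertices, such as a Möbius ladder, and place $n$ marks with at most two on each edge. Both constructions are essentially those of [1].

For $t\ge3$ we use the glued-tree pattern proposed in [1], adjusted to fit every $n$. All trees below have inner vertices of degree 3.

1. Take $\lfloor n/A\rfloor$ *left* trees with $A$ ports each. Let $M=A\lfloor n/A\rfloor$.
2. Take $\lfloor(2n-M)/B\rfloor$ *right* trees with $2n-M$ ports in total. All have $B$ ports, except that one may have up to $2B-1$.
3. Join $n-M<A$ disjoint pairs of right trees with $B$ ports, using one mark per pair. This leaves $M$ free ports on the right.
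4. Choose a bijection between the left ports and the free right ports, and merge each matched pair into a mark. We call this bijection a *gluing*.

The graph has $n$ marks. Since $B-A\in\{0,1\}$, its number of clusters is
$$\left\lfloor\frac{2n+(B-A)\lfloor n/A\rfloor}{B}\right\rfloor=\lfloor n/\mu\rfloor .$$
By (2), it has $v=2n-2\lfloor n/\mu\rfloor$. Two lemmas show that some gluing is robust.

**Lemma 7.** *For any gluing, if $S$ induces a forest and $|\partial S|\le t$, then $m(S)\le|\partial S|$.*

*Proof.* Both sides add over components, so suppose $S$ induces a tree with $k$ vertices of degree 3. Then $|\partial S|=k+2$, so $k\le t-2$. Suppose that $m(S)\ge k+3$.

Cut this tree at its interior marks into $q$ pieces, each a subtree of a cluster. Let piece $i$ have $k_i$ vertices of degree 3 and $p_i$ ports. Then $p_i\le k_i+2$, with equality only if the piece is a whole cluster. Since $m(S)=\sum_i p_i-(q-1)$, we have
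$$3\le m(S)-k=1+\sum_i(p_i-k_i-1).$$
So $S$ contains two whole clusters.

If one of them is a right tree, then $k\ge A+B-4=t-1$. If both are left trees, the path between them in $S$ passes through an inner vertex of a right tree, so $k\ge2A-3\ge t-1$. Either case contradicts $k\le t-2$. ∎

**Lemma 8.** *For $n\ge n_0(t)=t^{O(t)}$, there is a gluing in which no cut of at most $t$ edges has a cycle on both sides.*

In such a gluing, one side of every cut of at most $t$ edges is a forest, so Lemma 7 gives (1). With Proposition 4, this completes the proof of Theorem 1.

## 6 CAT states for growing fault weight

Two vertices of degree 3 per mark are asymptotically enough for any sublinear fault weight.

**Proposition 9.** *For every $\varepsilon>0$ there is $\delta>0$ such that $v(n,\lfloor\delta n\rfloor)\le(2+\varepsilon)n$ for all large $n$.*

Together with the lower bound of Theorem 1, this proves Theorem 2(a). At unbounded fault weight, cuts that halve the graph become an additional obstacle.

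**Proposition 10.** *We have $v(n,\infty)\ge(3-o(1))n$.*

**Proposition 11.** *We have $v(n,\infty)\le6n$ for all large $n$.*

These two propositions and Proposition 4 give Theorem 2(b).

## 7 Conclusion

The CNOT cost of a $t$-FT CAT state is now known exactly for each fixed $t$ and large $n$, and to leading order whenever $t=o(n)$. It tends to three gates per qubit as $t$ grows in this range, whereas tolerance to all fault weights needs asymptotically at least four.

Several questions remain. We have not determined $r_\infty$ within $[3,6]$. Our upper bounds are existence proofs and do not optimise depth. Some threshold $n_0(t)$ is necessary, since [1] reports that the bound is not attained at $(n,t)=(12,5)$, but we do not know its true size. Finally, our lower bounds are proved only for generalised CNOT circuits.

## A Proofs

### A.1 Proofs of Section 3

*Proof of Proposition 4.*

**From a circuit to a graph.** This is the argument of [1], phrased without ZX-diagrams. Take a $t$-FT circuit with $k$ CNOTs and label each wire segment by a bit. Call a labelling *consistent* if it obeys every CNOT and is 0 at every $|0\rangle$ preparation and $Z$ measurement.

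The consistent labellings form a vector space. Up to a scalar, the all-zero branch outputs the sum of the basis states given by their output labels. So some consistent labelling $\omega$ is 1 on every output.

Let $F$ be the graph formed by the segments labelled 1, with operations and outputs as its vertices. Its vertices of degree 3 are CNOTs, and all others have degree 1 or 2. Given $S\subseteq V(F)$, place an $X$ fault on each edge of $\partial S$. The labelling that equals $\omega$ at the vertices of $S$ and is 0 elsewhere is consistent with the faulty circuit. The labellings consistent with the faulty circuit are therefore a coset of the original space. Hence the all-zero branch survives, with $X$ applied to exactly the outputs in $S$. So $F$ satisfies (1), with outputs in place of marks.

In particular all outputs lie in one component, and we discard the others. Following edges backwards in time shows that this component has a leaf that is a preparation. Repeatedly delete leaves that are not outputs and suppress vertices of degree 2. This destroys at least one vertex of degree 3. It preserves (1), since each cut of the smaller graph extends to a cut of the same size.

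By (1) and $n\ge4$, no two outputs now share a neighbour. Deleting the outputs turns their neighbours into marks and leaves a $t$-robust graph with $n+v\le k-1$.

**From a graph to a circuit.** Let $G$ be $t$-robust with $v=v(n,t)$. By minimality it is connected.

Suppose $G$ has a bridge. Take a maximal $S$ with $|\partial S|=1$ and $m(S)\le1$, and let $w$ be its outside neighbour. If $w$ were a mark, then (1) would give $m(S\cup\{w\})\le1$, contradicting maximality. So $w$ has degree 3. Delete $S$. If $S$ had a mark, let $w$ become a mark; otherwise suppress $w$. This preserves (1) and lowers $v$, a contradiction.

So $G$ is bridgeless, and as its degrees are at most 3, it is 2-connected. By [9], the vertices of a 2-connected graph can be ordered, with any prescribed last vertex, so that each vertex other than the first and last has both an earlier and a later neighbour. Choose the last vertex to be a mark. Orient all edges forwards and add an outgoing output wire at each mark. Each vertex now has three wires, and we implement it as follows.

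- At the first vertex, prepare a three-qubit CAT state with two CNOTs.
- At a vertex with one incoming wire, apply a CNOT from that wire onto a fresh $|0\rangle$.
- At a vertex with two incoming wires, apply a CNOT between them, measure the target in the $Z$ basis, and accept on 0.

This circuit prepares the CAT state with $n+v+1$ CNOTs.

The $X$ part of any single fault is equivalent to flipping at most one wire. Indeed, $XX$ after a CNOT equals $X$ on its control before it, and a flipped measurement equals a flip of the incoming target. Also, any $X$ error on the first three-qubit CAT state is equivalent to one of weight at most one.

Consider an accepted run with $f\le t$ faults, in the branch where the first vertex carries the bit 0. The three wire ends at each vertex carry a common bit. If $S$ is the set of vertices carrying 1, the flipped edges of $G$ are exactly $\partial S$. By (1), the output $X$ error has weight at most $f$ modulo $X^{\otimes n}$, including any flips on output wires.

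Finally, $Z$ errors do not affect the measurements. On the output they reduce to at most one $Z$, which may be placed on any qubit. So the total weight is at most $f$. ∎

### A.2 Proofs of Section 4

*Proof of Lemma 5.* If $|\partial S|<m(S)\le t+1$, then $n-m(S)\ge t+1>|\partial S|$, contradicting (1). So $|\partial S|<m(S)$ implies $m(S)\ge t+2=A+B-1$.

Let $U$ be a vertex set in the disjoint union of the clusters. Suppose it contains $\pi$ ports, and contains both ports of exactly $j$ marks. Its image $S$ in the marked graph satisfies
$$m(S)=\pi-j,\qquad |\partial S|\le|\partial U|+\pi-2j .$$
Hence $j>|\partial U|$ implies $\pi-j\ge A+B-1$.

If a mark has both ports in small clusters, let $U$ be their union. Then $j\ge1>|\partial U|=0$, but $\pi-j\le2B-3<A+B-1$, a contradiction.

For (V), let $U$ be the union of $P$ and the small clusters containing the partners of $W$. Then $|\partial U|=|\partial P|<|W|\le j$ and $\pi\le p+\sum_W a_x$, which gives the claim. ∎

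*Proof of Lemma 6.* We use induction on the number $j$ of active ports. If $j=0$, then $K$ has a cycle and $\sigma(K)\ge0\ge\chi(K)$.

Otherwise let $K$ have $b$ ports, and let the active values be $a_1\le\dots\le a_j$. By the definition of $\sigma$,
$$2\mu\,\sigma(K)=b-\sum_{i=1}^j\left(\frac{2\mu}{a_i}-1\right). \tag{3}$$
A *branch* is a tree component of $K-e$, where $e$ is a bridge. Any two branches are nested, are disjoint, or together cover $V(K)$. Applying (V) to all of $K$ gives
$$b+a_1\ge A+B. \tag{4}$$
Applying it to a branch with $p$ ports, including active ports $x$ and $y$, gives
$$p+a_x+a_y\ge A+B+1. \tag{5}$$

**Step 1: few active ports.** If $j\le a_1$, the sum in (3) is at most $2\mu-a_1$. By (4), $b\ge4\mu-a_1$, so $\sigma(K)\ge1$. From now on $j>a_1\ge2$.

**Step 2: ports with negative charge.** Call an active port *heavy* if its value is below $\mu$. The *leg* of an active port is the maximal branch in which it is the only active port. Since $j\ge3$, legs are well defined and pairwise disjoint.

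Suppose a heavy port $x$ of value $a$ has $q\le\mu-a$ idle ports in its leg. The leg is attached to a vertex $w$ of degree 3. Delete the leg and $w$, and attach a new branch with $a+q$ idle ports to each of the two loose edges. The resulting graph $K'$ has one or two components, and $\chi(K')=\chi(K)+1$. Each component has an active port or a cycle, since otherwise the leg could be enlarged.

We check (V) in $K'$. If $P$ contains only part of a new branch, removing that branch from $P$ increases neither $|\partial P|$ nor $p$. So assume each new branch lies inside $P$ or is disjoint from it. If both are disjoint from $P$, use (V) in $K$ directly. Otherwise replace the new branches in $P$ by $w$ and the leg, and add $x$ to $W$. Then $|W|$ grows by one and $|\partial P|$ by at most one. The left side of (V) changes by at most $-(a+q)+(q+1)+(a-1)=0$, so (V) in $K$ again applies.

By induction $\sigma(K')\ge\chi(K)+1$. Therefore
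$$\sigma(K)=\sigma(K')+\sigma(a)-\frac a\mu-\frac q{2\mu}\ \ge\ \chi(K)+\Bigl(1-\frac1a\Bigr)\frac{\mu-a}{\mu}-\frac q{2\mu}\ \ge\ \chi(K).$$

We may thus assume that *every heavy port $x$ has at least $\mu-a_x$ idle ports in its leg*. For a heavy port,
$$\sigma(a_x)=-\frac{\mu-a_x}{a_x\mu}\ge-\frac{\mu-a_x}{2\mu}. \tag{6}$$
So each heavy port is paid for by its own leg, and $\sigma(K)\ge0$. This settles the case where $K$ has a cycle. It remains to prove $\sigma(K)\ge1$ for a tree.

**Step 3: three active ports.** Here $a_1=2$. The paths between the three active ports meet at one vertex. Apply (5) to the complement of each of the three branches at that vertex, and add:
$$2b+2(2+a_2+a_3)\ge3(A+B+1).$$
Since $b$ is an integer and $B-A\in\{0,1\}$, this gives $b\ge2A+B-a_2-a_3$. Put $s=\max\{0,A+2-a_2-a_3\}$. Together with (4), we get $b\ge A+B-2+s$.

For $2\le a\le A$ we have $1/a\le(A+2-a)/(2A)$, so $1/a_2+1/a_3\le(A+2+s)/(2A)$. Also $2\mu(2+1/A)=A+B+1$ for both parities of $t$. Hence
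$$2\mu\Bigl(\frac32+\frac1{a_2}+\frac1{a_3}\Bigr)\le A+B+1+\frac{\mu s}{A}\le b+3 .$$
By (3), this says $\sigma(K)\ge1$.

**Step 4: at least four active ports.** Put $\tilde a_x=\max\{a_x,\mu\}$ and $D=\sum_x(\tilde a_x-a_x)$.

Let $X$ be any set of at least four active ports that includes all heavy ports. Suppress the vertices of degree 2 in the subtree spanning $X$. The result has two vertices that are each adjacent to two leaves. So $K$ has two disjoint branches containing exactly two ports of $X$ each. Call these ports $x_1,\dots,x_4$.

The legs of all other heavy ports are disjoint from both branches. Count the ports outside $X$, using (5) in the two branches and Step 2 in those legs. This gives
$$b-|X|-D\ \ge\ 2(A+B-1)-\sum_{i=1}^4\tilde a_{x_i}. \tag{7}$$

Let $\alpha=\max\{a_4,\lceil\mu\rceil\}\le A$. For integers $\alpha\le k<A$, let $\ell_k$ count the ports that are idle or have value above $k$. By (7), $\ell_k-D\ge2(A+B-1-2k)$. There are also at least $D$ idle ports.

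Expand each $\sigma(\max\{a_x,\alpha\})$ as $\sigma(\alpha)$ plus successive increments of $\sigma$. Do the same for the total loss $D\sigma(2\mu)$ allowed by (6). We obtain
$$\sigma(K)\ \ge\ (b-D)\,\sigma(\alpha)+\sum_{k=\alpha}^{A-1}\frac{2(A+B-1-2k)}{k(k+1)}-\Delta,$$
where
$$\Delta=\sum_{x:\,a_x<\alpha}\bigl(\sigma(\alpha)-\sigma(\tilde a_x)\bigr).$$
Both $A+B-1-2k$ and $1/(k(k+1))$ decrease with $k$. By Chebyshev's sum inequality, the sum over $k$ is at least $2(B-\alpha)(1/\alpha-1/A)$. Direct expansion gives
$$(A+B-\alpha)\sigma(\alpha)+2(B-\alpha)\Bigl(\frac1\alpha-\frac1A\Bigr)=1+\frac{(A-\alpha)(B-\alpha)(B-A)}{AB\alpha}\ge1 .$$
So, with $\xi=b-D-(A+B-\alpha)$, it suffices to prove
$$\xi\,\sigma(\alpha)\ge\Delta. \tag{8}$$

**Step 5: proof of (8).** First suppose there are at least four heavy ports, and let $X$ be the set of them. Then $\alpha=\lceil\mu\rceil>2$ and $\Delta=|X|\sigma(\alpha)$. By (7), $b-|X|-D\ge A+B-2$. So $\xi\ge|X|$, and (8) holds.

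Otherwise $\alpha=a_4\ge\mu$. Put $\eta=\alpha-\mu\le\mu$. If $\eta=0$, both sides of (8) vanish, so assume $\eta>0$. For $i=1,2,3$ put $y_i=\alpha-\tilde a_i\in[0,\eta]$, and let $y=y_1+y_2+y_3$. Then
$$\frac{\Delta}{\sigma(\alpha)}=\sum_{i=1}^3\frac{\mu y_i}{\tilde a_i\eta}\le\frac y\eta\le3 .$$
Applying (7) to the four ports of smallest value gives
$$\xi\ \ge\ A+B+2-3\alpha+y\ \ge\ \mu+2-3\eta+y. \tag{9}$$
Suppose (8) fails. Then $\xi<3$ and $y>\xi\eta$, so (9) yields
$$(3-\xi)(\eta-1)>\mu-1\ge0. \tag{10}$$
Since $\eta\le\mu$, this forces $\xi<2$. We rule out three cases.

*At least two heavy ports.* Then $y\ge2\eta$, and (9) gives $\xi\ge2$.

*Exactly one heavy port.* Then $\mu>2$, and (4) gives $\xi\ge y_1=\eta$. The left side of (10) is at most $(3-\eta)(\eta-1)\le1$, a contradiction.

*No heavy port.* Now $\xi$ and the $y_i$ are integers, and (4) gives $\xi\ge y_1$. As $y>\xi\eta\ge0$, we must have $\xi=y_1=1$. So $\Delta/\sigma(\alpha)=y\mu/((\alpha-1)(\alpha-\mu))$.

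By (9), $A+B\le3\alpha-1-y$. Since $A+B\ge2\alpha$, we get $\alpha\ge y+1$. Since $A+B\ge4\mu$, we get
$$4\mu(\alpha-1+y)\le(3\alpha-1-y)(\alpha-1+y)=4\alpha(\alpha-1)+1-(\alpha-y)^2\le4\alpha(\alpha-1).$$
This rearranges to $\Delta/\sigma(\alpha)\le1=\xi$, so (8) holds after all. ∎

### A.3 Proofs of Section 5

*Proof of Lemma 8.* Call the trees present after step 3 of the construction *units*, so that a joined pair is a single unit. Left units have $A\ge3$ ports, and right units have between $B$ and $2B$ free ports. A gluing defines a bipartite multigraph $\Gamma$ on the units, with $M$ edges. Set
$$k=2Bt,\qquad g=2t+2\lceil64k/A\rceil=O(t),\qquad R=4(2B)^g .$$
Assume $M\ge\max\{40R,(64k)^2\}$, which holds once $n\ge t^{O(t)}$. Let $\Omega$ be the set of gluings for which $\Gamma$ has girth at least $g$.

**Switching.** We use switchings as in [10, 11]. Given an edge $e$ of $\Gamma$, all but at most $R$ edges $e'$ are at distance at least $g$ from it. For such an $e'$, exchange the right ports of $e$ and $e'$.

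Any new cycle either contains an old path between $e$ and $e'$, or contains an old path between the two ends of $e$ that avoids $e$. So it has length at least $g$, or is strictly longer than some old cycle through $e$. This has two consequences.

First, if a shortest cycle has length below $g$, switching one of its edges reduces the number of cycles of that length and creates no shorter ones. Repeating this shows $\Omega\ne\emptyset$.

Second, switching preserves $\Omega$. Choose a gluing uniformly from $\Omega$, conditioned on $l\le M/2$ prescribed pairs of ports. A gluing containing one further given pair can be switched at that pair in at least $M-l-R$ ways that keep the prescribed pairs. The result determines both the original gluing and the switch. Hence the further pair has conditional probability at most
$$\frac1{M-l-R}\le\frac1{0.95\,(M-l)} .$$

**Large sets.** We claim that some gluing in $\Omega$ has the following property: every set $X$ of units with $p$ left ports, where $64k\le p\le M/2$, has more than $k$ edges leaving it.

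If at most $k$ edges leave $X$, then $X$ has at most $p+k$ right ports, and at least $p-k$ of its left ports are matched to them. There are at most $M^{2k}p!$ such partial matchings of size $p-k$. Each has probability at most $0.95^{-p}M^k(M-p)!/M!$. So the event has probability at most
$$M^{3k}\,0.95^{-p}\Big/\binom Mp .$$

Put $\Lambda=e^{Mh(p/M)}\ge2^p$. Then $\binom Mp\ge\Lambda/(M+1)$ and $0.95^{-p}\le\Lambda^{1/12}$.

The left units of $X$ can be chosen in at most $\Lambda^{1/A}$ ways. There are at most $M/B$ right units, and $X$ uses at most $(p+k)/B$ of them. So they can be chosen in at most $M^k\Lambda^{1/B}$ ways.

Since $A,B\ge3$, the expected number of offending sets for a given $p$ is at most $(M+1)M^{4k}\Lambda^{-1/4}$. Finally, $\Lambda\ge(M/(64k))^{64k}\ge M^{32k}$. The sum over $p$ is thus below 1, which proves the claim.

**Cuts with two cyclic sides.** Take a gluing as in the claim. Suppose $|\partial S|\le t$ and both sides of the cut contain a cycle. At most $t$ units are split by the cut. Let $X$ be the set of units contained in $S$. At most $2Bt=k$ edges of $\Gamma$ leave $X$, since each ends at a split unit or contains a cut edge.

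Units are trees, so each cycle of the marked graph gives a closed trail in $\Gamma$ and meets at least $g/2$ left units. Hence $X$ and its complement each have at least $A(g/2-t)\ge64k$ left ports. One of them has at most $M/2$, contradicting the claim. ∎

### A.4 Proofs of Section 6

*Proof of Proposition 9.* Fix $k\ge3$ with $(\frac12-\frac1k)^{-1}<2+\varepsilon$. Let $L$ be the least multiple of $2k$ with $L(\frac12-\frac1k)\ge n$. Then $L\le(2+\varepsilon)n$ for large $n$.

Take a cycle of length $L$ and call every $k$-th vertex *special*. Add a uniformly random perfect matching of *chords*. At least $n$ chords avoid the special vertices, and we put one mark on each of $n$ such chords. This graph has $v=L$.

Suppose $S$ violates (1) and $|\partial S|\le\delta L$. Let $Y$ be its intersection with the cycle. By complementing, assume $s=|Y|\le L/2$. Let $Y$ consist of $j$ arcs. Fix $\gamma>0$ with $4e\gamma^{1/(2k)}\le\frac12$.

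*Case $s\le\gamma L$.* Let $y_1$ and $y_0$ count the marked and unmarked chords inside $Y$, and let $c_0$ count the unmarked chords leaving $Y$. Then
$$0<m(S)-|\partial S|\le y_1-2j-c_0 ,$$
so in particular $s\ge1$. The set $Y$ has at least $s/k-j$ special vertices, so $y_0+c_0\ge(s/k-j)/2$. Thus $Y$ contains more than $j+s/(2k)$ chords.

A given set of size $s$ contains at least $y$ chords with probability at most $2^s(s/L)^y$. There are at most $\binom Lj2^s\le(2e)^s(L/s)^j$ sets with these values of $s$ and $j$. So this case has probability at most
$$\sum_{1\le s\le\gamma L}s\,(4e)^s(s/L)^{s/(2k)}=o(1).$$

*Case $s>\gamma L$.* There are at most $2e^{Lh(\delta)}$ sets $Y$ that cut at most $\delta L$ edges of the cycle. For each, reveal the partners of unmatched vertices of $Y$ one at a time. Each of the first $\lfloor s/2\rfloor$ steps gives a chord leaving $Y$ with conditional probability at least $\frac14$.

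By the Chernoff bound, fewer than $\gamma L/16$ chords leave $Y$ with probability at most $e^{-cL}$, where $c>0$ depends only on $\gamma$. Choose $\delta<\gamma/16$ with $h(\delta)<c$. Then this case also has probability $o(1)$. ∎

*Proof of Proposition 10.* We use the following theorem of Fomin and Høie [12], which builds on [13]. For every $\varepsilon>0$, every sufficiently large graph with $N$ vertices and maximum degree at most 3 has pathwidth at most $(\frac16+\varepsilon)N$.

Let $G$ be a minimum $\infty$-robust graph. By Theorem 1, its number $v$ of degree-3 vertices tends to infinity with $n$. Suppress the marks and apply the theorem to the underlying simple graph.

Now restore the marks one edge at a time. Take a bag containing the ends of the edge, and insert copies of it enlarged by one or two consecutive marks. This gives a path decomposition of $G$ whose bags have at most $(\frac16+\varepsilon)v+3$ vertices and at most two marks. Refine it so that it starts and ends with an empty bag and consecutive bags differ by one vertex.

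Some bag $Q$ then has exactly $\lfloor n/2\rfloor-2$ marks appearing only before it, and at least as many appearing only after it. Every path between the vertices before $Q$ and those after $Q$ has an interior vertex in $Q$. In a graph of maximum degree 3, edge-disjoint paths share no interior vertex. By Menger's theorem, at most $|Q|$ edges separate the two sets.

So (1) gives $(\frac16+\varepsilon)v+3\ge\lfloor n/2\rfloor-2$. Since $\varepsilon$ is arbitrary, the claim follows. ∎

*Proof of Proposition 11.* We use a first-moment calculation in the style of [14], with a local optimisation of the cut in the spirit of [15].

A *gadget* consists of a mark, two *middle* vertices adjacent to it, and four *tips*, two adjacent to each middle vertex. Each tip has two free half-edges. Take $n$ gadgets and match the $8n$ half-edges uniformly at random. This gives $v=6n$.

Suppose $S$ violates (1), and let $Y$ be its set of tips. By complementing, assume $|Y|=k=4\alpha n$ with $\alpha\le\frac12$. Let $c(Y)$ count the matching edges leaving $Y$.

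For one gadget, let $\{i,j\}$ be the numbers of tips in $Y$ at its two middle vertices. Minimise over the sides on which the middle vertices and the mark lie. Let $\phi$ be the least value of the number of cut edges in the gadget minus its number of marks in $S$. Let $\psi$ be the least number of cut edges in the gadget.

| $\{i,j\}$ | 0,0 | 1,0 | 2,0 | 1,1 | 2,1 | 2,2 |
|---|---|---|---|---|---|---|
| number of tip sets | 1 | 4 | 2 | 4 | 4 | 1 |
| $\phi$ | 0 | 1 | 0 | 1 | 0 | −1 |
| $\psi$ | 0 | 1 | 1 | 2 | 1 | 0 |

A violation has $|\partial S|<m(S)$ and $|\partial S|<n/2$. Summing over gadgets, it therefore satisfies both
$$c(Y)+\sum\phi<0\qquad\text{and}\qquad c(Y)+\sum\bigl(\psi-\tfrac12\bigr)<0 .$$
The first inequality shows $k\ge1$. With $x$ recording the cost and $z$ the number of tips, the generating functions of one gadget for these two costs are
$$G_1(x,z)=1+4xz+2z^2+4xz^2+4z^3+z^4/x,\qquad G_2(x,1)=x^{-1/2}(2+10x+4x^2).$$

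By symmetry, we may fix the matching and choose the $2k$ half-edges of $Y$ at random. So $\mathbb E\,x^{c(Y)}$ is the coefficient of $u^{2k}$ in $(1+2xu+u^2)^{4n}$, divided by $\binom{8n}{2k}$. Bound the coefficient by evaluating at $u=\sqrt{\alpha/(1-\alpha)}$, and use the standard estimate $\binom{8n}{2k}\ge e^{8nh(\alpha)}/(4\sqrt k)$.

For $0<x\le1$ and $z>0$, Markov's inequality now bounds the probability of a violation with $k$ tips by $4\sqrt k\,e^{n\Phi}$, where
$$\Phi=\ln G(x,z)+4\ln\!\Bigl(1+2x\sqrt{\alpha(1-\alpha)}\Bigr)-4\alpha\ln z-4h(\alpha).$$
Here $G$ may be either $G_1$ or $G_2$. We use three ranges, together with $4h(0.1)>1.30$ and $4h(0.4)>2.69$.

*Range $0<\alpha\le0.1$.* Take $G_1$ with $z=\sqrt\alpha/2$ and $x=z^2/4$. Then $G_1=1+6z^2+5z^3+z^4\le1+2\alpha$. The second term of $\Phi$ is at most $0.2\alpha$, the third is at most $-2\alpha\ln\alpha+2.8\alpha$, and $h(\alpha)\ge-\alpha\ln\alpha+0.9\alpha$. Hence $\Phi\le2\alpha\ln(e\alpha)$. The total probability is at most $\sum_{1\le k\le0.4n}4\sqrt k\,(ek/(4n))^{k/2}=o(1)$.

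*Range $0.1\le\alpha\le0.4$.* Take $G_1$ with $x=0.04$ and $z=0.35$. Then $G_1<1.87$, so $\Phi\le0.79+4.2\alpha-4h(\alpha)$. This bound is convex in $\alpha$ and is at most $-0.09$ at both endpoints.

*Range $0.4\le\alpha\le0.5$.* Take $G_2$ with $x=1/16$ and $z=1$. Then $G_2=169/16$, so $\Phi\le\ln\frac{169}{16}+4\ln\frac{17}{16}-2.69<-0.08$.

Summing over $k$, the graph is $\infty$-robust with probability $1-o(1)$. ∎
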